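\documentclass[a4paper,reqno]{amsart}
\usepackage{mathtools,amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Rig}{\mathcal{R}}
\newcommand{\Part}{\mathcal{P}}
\newcommand{\Sn}{\mathbb{S}^{d-1}}
\newcommand{\hn}{\mathcal{H}^{d-1}}
\newcommand{\ho}{\mathcal{H}^{0}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\xy}{^\xi_y}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dhn}{\,\mathrm{d}\mathcal{H}^{d-1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the general compactness theorem in $GBD$}
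\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chambolle and Crismale proved that a bounded sequence in $GBD$ has a subsequence which converges a.e.\ once infinitesimal rigid motions are subtracted on the pieces of a fixed Caccioppoli partition. We give a short proof of their theorem, including the sharp bound on the perimeter of the partition. It rests on a one-dimensional estimate for truncated differences and on a polarization identity.
\end{abstract}

\maketitle

\section{Introduction}

The spaces $GBD$ and $GSBD$ of \emph{generalized (special) functions of bounded deformation}, due to Dal~Maso~\cite{DM13}, are the natural setting for the variational theory of brittle fracture~\cite{FM} in linearized elasticity. A typical energy is Griffith's,
\[
\int_\Omega \mathbb{C}e(u):e(u)\dd x+\gamma\,\hn(J_u),
\]
where $e(u)$ is the symmetrized gradient of the displacement $u$ and $J_u$ is its jump set. Such an energy gives no bound on $u$, because every piece of the body that is cut off by the crack can move rigidly at no cost. A compactness theorem has to account for these motions.

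Chambolle and Crismale showed in~\cite{CC21} that a sequence with bounded energy has a subsequence which converges outside a set of finite perimeter, on which it diverges. Almi and Tasso~\cite{AT} extended this to bounded sequences in $GBD$ by means of the Fr\'echet--Kolmogorov criterion. These results do not describe the sequence on the set where it diverges. For full gradients such a description was given by Friedrich~\cite{Fri19} (see~\cite{FS} for another proof). For symmetrized gradients bounded in $L^p$, $p>1$, it was given in~\cite{CC23}, using the Korn inequality of~\cite{CCS}. Chambolle and Crismale then found in~\cite{CC} a simpler argument, which yields the following general statement. The notation is recalled in Section~\ref{sec:notation}.

\begin{theorem}[{\cite[Theorem~1.1]{CC}}]\label{thm:main}
Let $\Omega\subset\R^d$ be open and bounded, and let $(u_k)_k\subset GBD(\Omega)$ satisfy
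\begin{equation}\label{eq:M}
M:=\sup_k\hmu_{u_k}(\Omega)<+\infty .
\end{equation}
One can find a subsequence (still indexed by $k$), a Caccioppoli partition $\Part=(P_n)_n$ of $\Omega$, infinitesimal rigid motions $a_k^n$ and a function $u\in GBD(\Omega)$ such that, with $a_k:=\sum_n a_k^n\chi_{P_n}$,
\begin{subequations}
\begin{gather}
|a_k^n-a_k^{n'}|\to+\infty\quad\text{a.e.\ in $\Omega$, whenever }n\neq n',\label{eq:div}\\
u_k-a_k\to u\quad\text{a.e.\ in }\Omega,\label{eq:conv}\\
\hn(\partial^*\Part\cap\Omega)\le\lim_{\sigma\to+\infty}\liminf_{k\to\infty}\hn(J^\sigma_{u_k}).\label{eq:per}
\end{gather}
\end{subequations}
\end{theorem}

As noted in~\cite{CC}, for sequences bounded in $GSBD^p(\Omega)$, $p>1$, one also has
\begin{equation}\label{eq:perp}
\hn\big((\partial^*\Part\cup J_u)\cap\Omega\big)\le\liminf_{k\to\infty}\hn(J_{u_k}).
\end{equation}
A proof of this complement is included in Remark~\ref{rem:p}.

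The aim of this note is to prove Theorem~\ref{thm:main} by a shorter route. From the theory of $GBD$ we use only the definition and the slicing of the jump set. We keep the guiding idea of~\cite{CC}, which is to approximate $u_k$ by a rigid motion on each dyadic cube and to group the cubes according to whether their motions stay at bounded distance. The simplification comes from two choices.

The first is to measure all errors by $\int\min\{|\cdot|,1\}\dd x$. In this form the Poincar\'e--Korn inequality has no exceptional set and follows from a polarization identity. It is equally useful on every cube, so there are no good and bad cubes. The partition comes from the Borel--Cantelli lemma, and $u_k-a_k$ is a Cauchy sequence in measure, so its limit is automatically finite.

The second is to prove semicontinuity by letting $k\to\infty$ in differences with a fixed step, and only then letting the step go to zero. A single pointwise limit, \eqref{eq:limit} below, gives both~\eqref{eq:per} and $u\in GBD(\Omega)$. This replaces the argument that~\cite{CC} adapts from~\cite{CC23}, in which a subsequence is extracted on each line, as well as the appeal to a compactness result of~\cite{DM13}.

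Several other ingredients have earlier sources. The idea of reconstructing a rigid motion from a well-chosen simplex is taken from Chambolle, Conti and Francfort~\cite{CCF}. The inequality in Theorem~\ref{th:KP} is a weak form of the one in~\cite[Section~2.2]{CC}, and a related weak Poincar\'e inequality in a curvilinear setting appears in~\cite{AT2}. Truncated differences were used for free discontinuity problems by Gobbino~\cite{Gob}, and for symmetrized gradients in~\cite{AT,ADKT}. Lemma~\ref{le:dich} is a variant of a lemma of~\cite{CC23}. We prove all of these in the form needed here.

Section~\ref{sec:prelim} contains the notation and the rigidity estimate. In Section~\ref{sec:proof} we build the partition (Sec.~\ref{sec:partition}), prove the convergence (Sec.~\ref{sec:compact}), and establish the properties of $\Part$ and $u$ (Sec.~\ref{sec:lsc}).

\section{Preliminaries}\label{sec:prelim}

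\subsection{Notation}\label{sec:notation}
We write $|A|$ for the Lebesgue measure of $A$, $\alpha\wedge\beta:=\min\{\alpha,\beta\}$, and
\[
\|f\|_A:=\int_A|f|\wedge1\dd x .
\]
This quantity is subadditive in $f$, and $\|f-g\|_\Omega$ is a complete metric for the convergence in measure of functions from $\Omega$ to $\R^d$. The \emph{infinitesimal rigid motions} are the maps $x\mapsto Wx+b$ with $W^T=-W$. They form a finite-dimensional space $\Rig$.

For $\xi\in\Sn$, $y\in\Pi^\xi:=\xi^\perp$, $B\subset\Omega$ and $v\colon\Omega\to\R^d$, the slices of $B$ and $v$ are
\[
B\xy:=\{s\in\R: y+s\xi\in B\},\qquad \widehat v\xy(s):=v(y+s\xi)\cdot\xi .
\]
For a function $f$ of one or several variables, $J_f$ is the approximate jump set, $[f]$ is the jump, and\footnote{This is the convention of~\cite{AT}, and the one used in the proofs of~\cite{CC}. In the arXiv version of~\cite{CC}, the inequality in the displayed definition of $J^\sigma_v$ is misprinted.}
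\[
J^\sigma_f:=\{x\in J_f:|[f](x)|\ge\sigma\}.
\]
To a function $f$ of one variable, locally of bounded variation, we attach the measure
\[
m_f(B):=|\D f|(B\setminus J^1_f)+\ho(B\cap J^1_f).
\]

\begin{definition}[\cite{DM13}]\label{def:GBD}
A measurable $v\colon\Omega\to\R^d$ is in $GBD(\Omega)$ if some finite positive Borel measure $\lambda$ on $\Omega$ satisfies, for all $\xi\in\Sn$, either of the following conditions, which are equivalent by~\cite[Theorem~3.5]{DM13}:
\begin{itemize}
\item[(a)] $\D_\xi(\tau(v\cdot\xi))$ is a measure and $|\D_\xi(\tau(v\cdot\xi))|\le\lambda$, for each $\tau\in C^1(\R)$ such that $|\tau|\le\frac12$ and $0\le\tau'\le1$;
\item[(b)] $\hn$-almost all slices $\widehat v\xy$ are in $BV_{\rm loc}(\Omega\xy)$, and $\int_{\Pi^\xi}m_{\widehat v\xy}(B\xy)\dhn(y)\le\lambda(B)$ for all Borel sets $B\subset\Omega$.
\end{itemize}
The least such $\lambda$ is denoted by $\hmu_v$. If for each $\xi$ almost all slices are in $SBV_{\rm loc}$, then $v\in GSBD(\Omega)$.
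\end{definition}

We use the following standard facts. If $v\in GBD(\Omega)$, then $J_v$ is countably $(\hn,d-1)$-rectifiable. For every $\xi$ and $\hn$-a.e.\ $y\in\Pi^\xi$, the jump points of $\widehat v\xy$ are those $s\in(J_v)\xy$ at which $|[v](y+s\xi)\cdot\xi|$ is nonzero, and this number is the amplitude of the jump \cite[Theorems~6.2 and~8.1]{DM13}. In particular
\begin{equation}\label{eq:slice}
J^\sigma_{\widehat v\xy}\subset(J_v^\sigma)\xy .
\end{equation}
If $\Gamma$ is a countably $(\hn,d-1)$-rectifiable Borel set with unit normal $\nu$, the area formula and Fubini's theorem give, with $\gamma_d:=\int_{\Sn}|\xi_1|\dhn(\xi)$,
\begin{equation}\label{eq:area}
I_\xi(\Gamma):=\int_\Gamma|\nu\cdot\xi|\dhn=\int_{\Pi^\xi}\ho(\Gamma\xy)\dhn(y),\qquad
\int_{\Sn}I_\xi(\Gamma)\dhn(\xi)=\gamma_d\hn(\Gamma).
\end{equation}
If $P$ has finite perimeter in $\Omega$ and reduced boundary $\partial^*P$, then $|\D_\xi\chi_P|(\Omega)=I_\xi(\partial^*P\cap\Omega)$. A \emph{Caccioppoli partition} is a finite or countable partition $\Part=(P_n)_n$ of $\Omega$, up to a null set, whose perimeters in $\Omega$ have a finite sum. With $\partial^*\Part:=\bigcup_n\partial^*P_n$, one has by \cite[Theorem~4.17]{AFP}
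\begin{equation}\label{eq:cacc}
\sum_n\hn(\partial^*P_n\cap\Omega)=2\hn(\partial^*\Part\cap\Omega).
\end{equation}

For $U\subset\Omega$ open and $t>0$, let $U_{t,\xi}:=\{x:[x,x+t\xi]\subset U\}$. For a bounded measurable $g\colon\Omega\to\R$, let $|\D_\xi g|(U)$ be the supremum of $\int g\,\partial_\xi\varphi\dd x$ over $\varphi\in C^1_c(U)$ with $|\varphi|\le1$. Writing $\partial_\xi\varphi$ as a limit of difference quotients and moving these onto $g$, we get
\begin{equation}\label{eq:dq}
|\D_\xi g|(U)\le\liminf_{t\to0^+}\frac1t\int_{U_{t,\xi}}|g(x+t\xi)-g(x)|\dd x .
\end{equation}

\begin{lemma}\label{le:dich}
Every sequence $(b_k)_k\subset\Rig$ has a subsequence which either converges in $\Rig$, or satisfies $|b_k(x)\cdot\xi|\to+\infty$ for a.e.\ $(x,\xi)\in\R^d\times\Sn$. In the second case $|b_k|\to+\infty$ a.e.
\end{lemma}

\begin{proof}
A bounded sequence has a convergent subsequence. Otherwise, along a subsequence, $b_k=\rho_kb_k'$ with $\rho_k\to+\infty$ and $b'_k\to b\in\Rig\setminus\{0\}$. Since $b$ is affine and nonzero, $b(x)\cdot\xi\ne0$ for a.e.\ $(x,\xi)$.
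\end{proof}

\subsection{Differences and rigidity in $GBD$}\label{sec:rigidity}
For $v\colon\Omega\to\R^d$ we set
\[
S_v(x,z):=\big(v(z)-v(x)\big)\cdot\frac{z-x}{|z-x|},\qquad S_v(x,x):=0 .
\]
This expression is symmetric in $(x,z)$ and linear in $v$, and it vanishes for $v\in\Rig$.

\begin{lemma}\label{le:diff}
Let $v\in GBD(\Omega)$, $\xi\in\Sn$, $t,R>0$, $\sigma\ge1$, and let $U\subset\Omega$ be open. Then
\begin{align}
\int_{U_{t,\xi}}|S_v(x,x+t\xi)|\wedge1\dd x&\le t\,\hmu_v(U),\label{eq:diff1}\\
\int_{\Omega_{t,\xi}}\frac{|S_v(x,x+t\xi)|}{R}\wedge1\dd x&\le t\Big(\frac\sigma R\,\hmu_v(\Omega)+I_\xi(J^\sigma_v)\Big).\label{eq:diff2}
\end{align}
\end{lemma}

\begin{proof}
Consider a slice $f=\widehat v\xy\in BV_{\rm loc}(\Omega\xy)$ and the intervals $T_s:=[s,s+t]\subset\Omega\xy$. For $x=y+s\xi$ and a.e.\ such $s$ we have $|S_v(x,x+t\xi)|=|f(s+t)-f(s)|\le|\D f|(T_s)$. If $T_s$ does not meet $J^\sigma_f$, then $|\D f|(T_s)\le\sigma m_f(T_s)$. If $T_s$ meets $J^1_f$, then $m_f(T_s)\ge1$. Hence
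\[
|S_v(x,x+t\xi)|\wedge1\le m_f(T_s),\qquad
\frac{|S_v(x,x+t\xi)|}{R}\wedge1\le\frac\sigma R\,m_f(T_s)+\ho(T_s\cap J^\sigma_f).
\]
By Fubini's theorem, $\int_{\{s:\,T_s\subset A\}}m(T_s)\dd s\le t\,m(A)$ for every $\sigma$-finite positive measure $m$ on an open set $A\subset\R$. We integrate in $s$ and then in $y$, and conclude by Definition~\ref{def:GBD}(b), \eqref{eq:slice} and~\eqref{eq:area}.
\end{proof}

\begin{theorem}\label{th:KP}
For every $v\in GBD(\Omega)$ and every open cube $Q\subset\Omega$ of side $\delta$, there is $a\in\Rig$ such that
\[
\|v-a\|_Q\le c\,\delta\,\hmu_v(Q),
\]
where $c$ depends only on $d$.
\end{theorem}

\begin{proof}
In this proof $c$ may change from line to line. Since $Q$ is convex, integrating~\eqref{eq:diff1} over the vectors $t\xi$ of length at most $\sqrt d\,\delta$ gives
\[
E:=\int_Q\int_Q|S_v(x,z)|\wedge1\dd x\dd z\le c\,\delta^{d+1}\hmu_v(Q).
\]
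So it is enough to find $a\in\Rig$ with $\|v-a\|_Q\le c\,\delta^{-d}E$. This inequality is invariant when $v$ is replaced by $v(x_0+\delta\,\cdot)$, so we may assume that $Q$ is the unit cube.

Fix small balls $V_0,\dots,V_d\subset Q$, independent of $v$, around the vertices of a nondegenerate simplex, so that for every choice of $z_i\in V_i$
\begin{equation}\label{eq:basis}
|\zeta|\le c\max_{1\le i\le d}|\zeta\cdot(z_i-z_0)|\qquad\text{for all }\zeta\in\R^d .
\end{equation}
Let
\[
F(x):=\sum_{0\le i<j\le d}|S_v(z_i,z_j)|+\sum_{i=0}^d|S_v(x,z_i)| .
\]
By subadditivity, the mean of $\|F\|_Q$ over $(z_0,\dots,z_d)\in V_0\times\dots\times V_d$ is at most $cE$. We choose the points $z_i$ so that $\|F\|_Q\le cE$, and move the origin to $z_0$.

Let $L$ be the matrix such that $Lz_i=v(z_i)-v(0)$ for $1\le i\le d$, and put
\[
a(x):=v(0)+\tfrac12(L-L^T)x,\qquad w:=v-a .
\]
Since $w(0)=0$ and $S_w=S_v$, expanding $(w(z)-w(x))\cdot(z-x)$ gives the polarization identity
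\begin{equation}\label{eq:polar}
w(x)\cdot z+w(z)\cdot x=|x|\,S_v(x,0)+|z|\,S_v(z,0)-|x-z|\,S_v(x,z).
\end{equation}
Fix $x\in Q$. As $w(z_i)=\frac12(L+L^T)z_i$, the left-hand side of~\eqref{eq:polar} at the pair $(z_i,z_j)$ equals $2w(z_i)\cdot z_j$. By~\eqref{eq:basis}, it follows that $|w(z_i)|\le cF(x)$. Then~\eqref{eq:polar} at the pair $(x,z_i)$ gives $|w(x)\cdot z_i|\le cF(x)$, so that $|w(x)|\le cF(x)$, again by~\eqref{eq:basis}. Thus $\|w\|_Q\le c\|F\|_Q\le cE$.
\end{proof}

\section{Proof of the compactness theorem}\label{sec:proof}

From now on $(u_k)_k$ satisfies~\eqref{eq:M}, and $c$ is the constant of Theorem~\ref{th:KP}. We first construct a measurable partition and prove~\eqref{eq:div} and~\eqref{eq:conv}. That the partition has finite perimeter is shown afterwards, together with~\eqref{eq:per}.

\subsection{Construction of the partition}\label{sec:partition}
For $j\ge0$, let $\Q_j$ be the family of the cubes $2^{-j}(z+[0,1)^d)$, $z\in\Z^d$, contained in $\Omega$, and let $\Omega_j$ be their union. The sets $\Omega_j$ increase to $\Omega$. Theorem~\ref{th:KP}, applied to $u_k$ in the interior of $Q\in\Q_j$, gives some $a_k^Q\in\Rig$. Summing over the cubes,
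\begin{equation}\label{eq:approx}
\|u_k-r_k^j\|_{\Omega_j}\le cM2^{-j},\qquad\text{where }r_k^j:=\sum_{Q\in\Q_j}a_k^Q\chi_Q .
\end{equation}

By a diagonal argument, we may assume that for all $Q,Q'\in\bigcup_j\Q_j$ the sequence $(a_k^Q-a_k^{Q'})_k$ satisfies one of the two alternatives of Lemma~\ref{le:dich}. Call $Q$ and $Q'$ equivalent if it converges. We number the equivalence classes, pick one cube $Q$ in the $n$-th class, and set $a_k^n:=a_k^Q$. For $n\ne n'$ the sequence $(a_k^n-a_k^{n'})_k$ satisfies the second alternative, which proves~\eqref{eq:div}.

For $x\in\Omega_j$, let $\kappa_j(x)$ be the number of the class of the cube of $\Q_j$ containing $x$. On the set $D_j:=\{x\in\Omega_j:\kappa_j(x)\ne\kappa_{j+1}(x)\}$ we have $|r_k^j-r_k^{j+1}|\to+\infty$ a.e.\ as $k\to\infty$. Fatou's lemma and~\eqref{eq:approx} give
\[
|D_j|\le\liminf_{k\to\infty}\|r_k^j-r_k^{j+1}\|_{\Omega_j}\le2cM2^{-j}.
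\]
Hence the sets $B_j:=(\Omega\setminus\Omega_j)\cup\bigcup_{l\ge j}D_l$ satisfy $|B_j|\to0$. Outside $B_j$ we have $\kappa_l=\kappa_j$ for all $l\ge j$. So for a.e.\ $x\in\Omega$ the sequence $(\kappa_j(x))_j$ is eventually equal to a constant $\kappa(x)$, and we define
\[
P_n:=\{x\in\Omega:\kappa(x)=n\},\qquad a_k:=\sum_na_k^n\chi_{P_n},\qquad v_k:=u_k-a_k .
\]

\subsection{Compactness}\label{sec:compact}
Fix $j$. If $x\in Q\setminus B_j$ with $Q\in\Q_j$, then $Q$ belongs to the class $\kappa(x)$, so
\[
r_k^j(x)-a_k(x)=a_k^Q(x)-a_k^{\kappa(x)}(x)
\]
converges in $\R^d$ as $k\to\infty$. On $\Omega\setminus B_j$ we write $v_k=(u_k-r_k^j)+(r_k^j-a_k)$. Using~\eqref{eq:approx} for the first term and dominated convergence for the second, we find
\[
\limsup_{k,l\to\infty}\|v_k-v_l\|_\Omega\le|B_j|+2cM2^{-j}.
\]
The right-hand side tends to $0$ as $j\to\infty$. Thus $(v_k)_k$ is a Cauchy sequence in measure, and a subsequence converges a.e.\ to a measurable function $u\colon\Omega\to\R^d$. This is~\eqref{eq:conv}.

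\subsection{Lower semicontinuity}\label{sec:lsc}
We extract a last subsequence, so that $\hmu_{u_k}$ converges weakly$^*$ in $\Omega$ to a finite measure $\lambda$. Let $\Xi$ be the set of $\xi\in\Sn$ such that $|(a_k^n-a_k^{n'})\cdot\xi|\to+\infty$ a.e.\ in $\Omega$ for all $n\ne n'$. By construction and Fubini's theorem, $\Xi$ has full measure. For $\xi\in\Xi$ and $t>0$ set
\[
\Sigma_{t,\xi}:=\{x\in\Omega_{t,\xi}:\kappa(x)\ne\kappa(x+t\xi)\}.
\]
If $x\in P_n$ and $x+t\xi\in P_{n'}$, then, since $a_k^{n'}(x+t\xi)\cdot\xi=a_k^{n'}(x)\cdot\xi$,
\[
S_{u_k}(x,x+t\xi)=S_{v_k}(x,x+t\xi)+\big(a_k^{n'}(x)-a_k^n(x)\big)\cdot\xi .
\]
Therefore, for a.e.\ $x\in\Omega_{t,\xi}$,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}|S_{u_k}(x,x+t\xi)|=
\begin{cases}
+\infty&\text{if }x\in\Sigma_{t,\xi},\\
|S_u(x,x+t\xi)|&\text{otherwise.}
\end{cases}
\end{equation}

\subsubsection*{The perimeter of the partition}
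Fix $\sigma\ge1$ and $\xi\in\Xi$. We apply~\eqref{eq:diff1} and~\eqref{eq:diff2} to $u_k$, let $k\to\infty$ using~\eqref{eq:limit} and Fatou's lemma, and then let $R\to+\infty$. This gives
\[
|\Sigma_{t,\xi}|\le t\,\Big(M\wedge\liminf_{k\to\infty}I_\xi(J^\sigma_{u_k})\Big).
\]
For a.e.\ $x\in\Omega_{t,\xi}$ we have $\sum_n|\chi_{P_n}(x+t\xi)-\chi_{P_n}(x)|=2\chi_{\Sigma_{t,\xi}}(x)$. So~\eqref{eq:dq} and Fatou's lemma for series yield
\begin{equation}\label{eq:dirper}
\sum_n|\D_\xi\chi_{P_n}|(\Omega)\le\liminf_{t\to0^+}\frac{2|\Sigma_{t,\xi}|}{t}\le2\Big(M\wedge\liminf_{k\to\infty}I_\xi(J^\sigma_{u_k})\Big).
\end{equation}
Since $\Xi$ contains a basis of $\R^d$, the bound by $2M$ shows that $\Part:=(P_n)_n$ is a Caccioppoli partition. The left-hand side of~\eqref{eq:dirper} is then $\sum_nI_\xi(\partial^*P_n\cap\Omega)$. Integrating over $\xi$ and using~\eqref{eq:area}, \eqref{eq:cacc} and Fatou's lemma, we obtain
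\[
2\gamma_d\,\hn(\partial^*\Part\cap\Omega)\le2\gamma_d\liminf_{k\to\infty}\hn(J^\sigma_{u_k}).
\]
This holds for every $\sigma\ge1$, which proves~\eqref{eq:per}.

\subsubsection*{The limit is in $GBD$}
Let $\tau$ be as in Definition~\ref{def:GBD}(a), let $\xi\in\Xi$, and set $g:=\tau(u\cdot\xi)$. By the properties of $\tau$ and by~\eqref{eq:limit}, for a.e.\ $x\in\Omega_{t,\xi}$,
\[
|g(x+t\xi)-g(x)|\le|S_u(x,x+t\xi)|\wedge1\le\lim_{k\to\infty}|S_{u_k}(x,x+t\xi)|\wedge1 .
\]
For $U\Subset\Omega$ open, \eqref{eq:dq}, Fatou's lemma and~\eqref{eq:diff1} then give
\[
|\D_\xi g|(U)\le\liminf_{k\to\infty}\hmu_{u_k}(U)\le\lambda(\overline U).
\]
Hence, for every open $V\subset\Omega$ and every $\varphi\in C^1_c(V)$ with $|\varphi|\le1$,
\[
\int_V\tau(u\cdot\xi)\,\partial_\xi\varphi\dd x\le\lambda(V).
\]
The left-hand side is continuous in $\xi$ and $\Xi$ is dense, so this holds for all $\xi\in\Sn$. Thus $\D_\xi(\tau(u\cdot\xi))$ is a measure whose variation is at most $\lambda$ on open sets, and on all Borel sets by outer regularity. This is condition~(a) of Definition~\ref{def:GBD}, so $u\in GBD(\Omega)$, with $\hmu_u\le\lambda$. Theorem~\ref{thm:main} is proved.\qed

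\begin{remark}\label{rem:p}
The limit~\eqref{eq:limit} also gives~\eqref{eq:perp}. Suppose that $u_k\in GSBD(\Omega)$ and that, for some $p>1$,
\[
\int_\Omega|e(u_k)|^p\dd x+\hn(J_{u_k})\le K .
\]
Here $e(u_k)$ is the approximate symmetrized gradient: almost every slice of $u_k$ in the direction $\xi$ has approximate derivative $e(u_k)\xi\cdot\xi$ \cite[Theorem~9.1]{DM13}. In particular $\hmu_{u_k}(\Omega)\le\int_\Omega|e(u_k)|\dd x+\hn(J_{u_k})$, so that~\eqref{eq:M} holds.

Fix $\xi\in\Xi$ and $\varepsilon>0$. If a slice $f$ of $u_k$ has no jump in $T_s=[s,s+t]$, then $|f(s+t)-f(s)|^p\le t^{p-1}\int_{T_s}|f'|^p$. Integrating as in Lemma~\ref{le:diff}, we get
\[
\int_{\Omega_{t,\xi}}\frac{|S_{u_k}(x,x+t\xi)|^p}{\varepsilon^p}\wedge1\dd x\le t\,I_\xi(J_{u_k})+K\varepsilon^{-p}t^p .
\]
By~\eqref{eq:limit}, the set $A_t:=\Sigma_{t,\xi}\cup\{x\in\Omega_{t,\xi}:|S_u(x,x+t\xi)|\ge\varepsilon\}$ therefore satisfies
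\[
|A_t|\le t\liminf_{k\to\infty}I_\xi(J_{u_k})+K\varepsilon^{-p}t^p .
\]
Let $\Gamma:=(\partial^*\Part\cap\Omega)\cup\{x\in J_u:|[u](x)\cdot\xi|>\varepsilon\}$. For a.e.\ $y$, each $s\in\Gamma\xy$ is a jump point of the slice of some $\chi_{P_n}$ \cite[Theorem~3.108]{AFP}, or a jump point of $\widehat u\xy$ of amplitude larger than $\varepsilon$. In both cases almost all of $(s-t,s)$ lies in $(A_t)\xy$ when $t$ is small. Hence $\ho(\Gamma\xy)\le\liminf_{t\to0^+}|(A_t)\xy|/t$. By Fatou's lemma, \eqref{eq:area} and $p>1$,
\[
I_\xi(\Gamma)\le\liminf_{t\to0^+}\frac{|A_t|}{t}\le\liminf_{k\to\infty}I_\xi(J_{u_k}).
\]
By Fubini's theorem, for a.e.\ $\xi$ we have $[u]\cdot\xi\ne0$ at $\hn$-a.e.\ point of $J_u$. For such $\xi\in\Xi$, the left-hand side tends to $I_\xi((\partial^*\Part\cup J_u)\cap\Omega)$ as $\varepsilon\to0$. Integrating over $\xi$, as above, gives~\eqref{eq:perp}.
\end{remark}

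\end{document}
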